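\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\partial}

\title{\textbf{Almost Linear Face-Width Forces Every Graph on a Surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a graph $H$ with $m$ edges and no isolated vertex embeds on a surface $\Sigma$ other than the sphere, then every graph embedded on $\Sigma$ with face-width at least $m^{1+o(1)}$ contains $H$ as a minor. The bound does not depend on $\Sigma$, and the exponent~$1$ is optimal. This is an almost tight form of a theorem of Robertson and Seymour [\textit{Graph Minors VII}, J. Comb. Theory B, 1988]. The best previous bound, conjectured by Wollan and proved by Gorsky, Seweryn and Wiederrecht [FOCS~'25], was an unspecified polynomial in the order $n$ of $H$ and the Euler genus $g$ of $\Sigma$.
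We also show that face-width $(n+g)\cdot g^{o(1)}$ forces every prescribed embedding of $H$. Finally, we construct a graph on $\Sigma$ with $(n+g)^2\cdot g^{o(1)}$ vertices having all $n$-vertex graphs on $\Sigma$ as minors, which replaces the factor $g^2$ in the construction of Gavoille and Hilaire by a subpolynomial one.

\paragraph{Keywords:} Minor, Face-Width, Universal Graphs, Graphs on Surfaces
\end{abstract}

\section{Introduction}\label{sec:intro}

A minor-universal graph is most useful when it is also unavoidable, that is, when it can be found in every graph that is wide enough. The square grid is the basic example. Robertson, Seymour and Thomas~\cite{RST94} proved that every $n$-vertex planar graph is a minor of a grid of side $O(n)$, and that a planar graph of tree-width $w$ has a grid minor of side $\Omega(w)$. Hence \emph{every} planar graph whose tree-width exceeds a constant times $n$ is minor-universal for the $n$-vertex planar graphs.

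On any other surface $\Sigma$, the relevant parameter is the \emph{face-width}, or \emph{representativity}: the least number of times a non-contractible closed curve meets the embedded graph. Robertson and Seymour~\cite{RS88} proved that a graph $H$ embedded on $\Sigma$ is a minor of every graph embedded on $\Sigma$ with large enough face-width. This theorem is a basic tool of topological graph theory (see~\cite[Chapter~5]{MT01}), but its proof gives no bound. Wollan~\cite{Wol22} conjectured that a polynomial bound holds. Gavoille and Hilaire~\cite{GH23} constructed one graph on $\Sigma$, with $O(g^2(n+g)^2)$ vertices, that is minor-universal for the $n$-vertex graphs on $\Sigma$, where $g$ is the Euler genus. Using this construction, Gorsky, Seweryn and Wiederrecht~\cite[Theorem~15.11]{GSW25} showed that face-width $\mathrm{poly}(n+g)$ suffices, by an argument that they credit to Wollan. This leaves the question of whether the linear behaviour of the plane survives on surfaces.

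\paragraph{Our results.}

We show that it does, up to a subpolynomial factor. Logarithms are in base~$2$. We call a function $f$ on the positive integers \emph{mild} if it is non-decreasing, takes positive integer values, and satisfies
\[
  f(x) ~\le~ 2^{\,c\sqrt{\log(x+3)\,\log\log(x+3)}}
\]
for some absolute constant $c$. In particular $f(x)=x^{o(1)}$. We write $\|H\|=|V(H)|+|E(H)|$.

\begin{theorem}\label{th:main}
There is a mild function $f$ such that, for every surface $\Sigma$ other than the sphere and every graph $H$ embeddable on $\Sigma$, every graph embedded on $\Sigma$ with face-width at least $\|H\|\cdot f(\|H\|)$ contains $H$ as a minor.
\end{theorem}

The surface does not appear in this bound. If we let it appear, then we can also prescribe the embedding of $H$, and the dependence on the order of $H$ becomes exactly linear.

\begin{theorem}\label{th:emb}
There is a mild function $f$ such that, for every $n$ and every surface $\Sigma$ of Euler genus $g\ge1$, every graph embedded on $\Sigma$ with face-width at least $(n+g)\cdot f(g)$ contains as a surface minor every $n$-vertex graph embedded on $\Sigma$.
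\end{theorem}

Both bounds are optimal up to the factor $f$: on every surface, face-width $\Omega(n)$ is needed as soon as $n\ge 10g$ (Proposition~\ref{prop:lower}). We do not know whether this factor can be made constant.

Gavoille and Hilaire asked whether the dependence on $g$ of their universal graph is tight. Our method shows that it is not.

\begin{theorem}\label{th:univ}
There is a mild function $f$ such that, for every $n$ and every surface $\Sigma$ of Euler genus $g\ge1$, some graph embedded on $\Sigma$ with at most $(n+g)^2\cdot f(g)$ vertices contains as a surface minor every $n$-vertex graph embedded on $\Sigma$.
\end{theorem}

The graphs sought as minors in these statements are simple. Loops and parallel edges can be handled by subdividing them first.

\paragraph{Impact on Graph Minor Theory.}

The Graph Minor Structure Theorem describes $H$-minor-free graphs in terms of surfaces on which $H$ does not embed. The reason why other surfaces can be discarded is that a wide enough graph on such a surface contains $H$; see~\cite{TW26,GSW25}. Theorem~\ref{th:main} determines the exponent of this principle. In terms of $n=|V(H)|$, it gives the bound $n^{2+o(1)}$ in Wollan's conjecture on all surfaces at once, and $n^{1+o(1)}$ if $H$ has bounded average degree. Our proof uses neither the Structure Theorem nor the Grid Minor Theorem.

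\paragraph{Related results on face-width and crossings.}

Linear bounds were known for special surfaces and special minors. This is the case for toroidal grids, by de Graaf and Schrijver~\cite{dGS94}, and for disjoint homotopic cycles, by Brunet, Mohar and Richter~\cite{BMR96}. Schrijver~\cite{Sch91} characterized by a cut condition the existence of disjoint cycles in given homotopy classes. Our Lemma~\ref{lem:route} is a statement of this kind, made easier by a constant factor of slack.

A second line of work asks for a homeomorphism that makes two systems of curves cross rarely. Negami~\cite{Neg01}, with a correction by Fuladi, Hubard and de Mesmay~\cite{FHdM24}, obtained $O(g)$ crossings per pair of edges, and conjectured that $O(1)$ can be achieved on average. A constant is known when one of the graphs is a canonical system of loops~\cite{LPVV01,FHdM24}, which is what~\cite{GH23} uses. Variants for arcs appear in~\cite{MSTW16,GHR18}. One natural route to bounds free of $g$ is a metric in which all graphs can be drawn with shortest paths. It was recently ruled out by Bin, Fuladi, de Mesmay and Tinarrage~\cite{BFdMT26}. Our technical theorem provides a substitute, in which every arc is short and every place is lightly used.

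\paragraph{Discussion and technical issues.}

There are two main difficulties. The first is topological. Passing through a canonical polygonal schema cuts each edge into up to $\Theta(g)$ parts, and this factor cannot be recovered afterwards. A bound on the total number of crossings would not be enough either, since the host graph has limited capacity at \emph{each} place. We instead decompose the surface recursively. At each step it is split into about $q^2$ pieces, so that each piece sees about a $1/q$ fraction of the edges and each edge sees about $q$ pieces. Both our estimates are invariant under this scaling, so only a polylogarithmic factor is lost per step.

The second difficulty is metric. The host graph is arbitrary, and its size and genus are unrelated to $H$. We select a part of it with about the right genus, and cover this part by small trees such that every short curve meets few of them. This reduces the search for $H$ to a question on crossings. The trees are the cells of a shifted Voronoi diagram, as in the work of Miller, Peng and Xu~\cite{MPX13} and in the sparse partitions of Filtser~\cite{Fil20}. Our shifts are chosen deterministically, so that the size of the host plays no role.

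\paragraph{Organization of the paper.}

Section~\ref{sec:prelim} introduces arc systems, hubs and frames. Section~\ref{sec:main} states the technical theorem (Theorem~\ref{th:tec}) and derives all our results from five lemmas. These lemmas are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Surfaces.}

Surfaces are compact and connected. The surface $\Sigma$ has no boundary, whereas those named $S$ or $F$ have one. The Euler genus of a surface with boundary is that of the surface obtained by capping its boundary components with discs. It equals the rank of the intersection form on the first homology group over $\ZZ_2$. The \emph{genus} of an orientable surface is half its Euler genus. All objects are piecewise linear and, unless they are required to meet, in general position. A \emph{$\bd$-homeomorphism} of $S$ is a homeomorphism of $S$ that fixes each point of the boundary $\bd S$.

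An embedded graph $H$ is a \emph{surface minor} of an embedded graph $G$ if, up to a homeomorphism of the surface, it arises from $G$ by deletions and by contractions of non-loop edges. The embedding of $H$ need not be cellular. See~\cite{MT01} for background.

\paragraph{Arc systems.}

An \emph{arc} of $S$ is a simple path that meets $\bd S$ exactly in its two ends. An \emph{arc system} is a finite set of disjoint arcs. It \emph{fills} $S$ if it cuts $S$ into discs. When $S$ is cut along some curves, the arcs fall into parts called \emph{strands}. The strands in a subsurface form an arc system of this subsurface. A \emph{piece} of $S$ is a subsurface of its interior that has connected boundary. If $\bd S$ is connected, two arcs \emph{alternate} if their ends interleave along $\bd S$. We use the following standard facts. In the first two, $S$ is orientable, with connected boundary and genus $h\ge1$.

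\begin{enumerate}[label=(F\arabic*),noitemsep]
\item Every filling system has two alternating arcs. Cutting $S$ along two alternating arcs leaves a surface with connected boundary and genus $h-1$.
\item A maximal system of pairwise non-parallel arcs, none of which cuts off a disc, has $6h-3$ arcs and fills $S$.
\item On any surface, two arc systems whose corresponding arcs are homotopic with fixed ends differ by a $\bd$-homeomorphism~\cite{Eps66}.
\item Given two arc systems in a disc, an isotopy of one of them that fixes the boundary makes any two arcs cross at most once.
\end{enumerate}

For non-orientable surfaces we need one more result.

\begin{lemma}[\cite{MSTW16}, as restated in \cite{FHdM24}]\label{lem:orient}
For every graph embedded on a non-orientable surface without boundary, there is a simple closed curve that avoids the vertices, crosses each edge at most twice, and has a connected orientable complement. This curve is one-sided if the Euler genus is odd, and two-sided otherwise.
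\end{lemma}

\paragraph{Hubs.}

A \emph{$k$-hub} in a closed disc $\Delta$ is a cylindrical grid with $k$ concentric \emph{rings}, numbered from the inside, and $k$ \emph{spokes}. Each spoke is extended by one edge to a vertex on $\bd\Delta$, called a \emph{port}. Thus a $k$-hub has $k(k+1)$ vertices.

Every non-crossing matching of ports is realized by disjoint paths in the hub. Indeed, list the ports linearly, and join a pair that is nested in exactly $j$ other pairs through its two spokes and ring $j+1$. As in~\cite{GH23}, a single grid can also absorb the planar part of any embedded graph.

\begin{proposition}\label{prop:hub}
Let $H$ be a simple $n$-vertex graph embedded on a surface $\Sigma$ of Euler genus $g$, and let $m\ge4(n+g)$. Consider a hub with $2m$ marked ports in a disc $\Delta\subset\Sigma$, and let $S$ be the closure of $\Sigma\setminus\Delta$. Then there is a system $\cH$ of $m$ arcs of $S$, ending at the marked ports, such that $H$ is a surface minor of the union of the hub and $\cH$.
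\end{proposition}

\begin{proof}
By Euler's formula, $H$ has at most $3n+3g$ edges. Add bridges to make it connected, and choose a spanning tree. Add a small loop at each vertex, and then more loops until exactly $m$ edges lie outside the tree. After a homeomorphism of $\Sigma$, the disc $\Delta$ is a neighborhood of the tree, and these edges leave it at the marked ports. Their parts in $S$ form $\cH$.

In $\Delta$ there remains a plane tree whose leaves are the marked ports. Root it at a vertex of $H$, and list the leaves in depth-first order. The leaves below a vertex $v$ of $H$ form a non-empty interval. If $v$ has depth $j<n$, represent it by the subpath of ring $j+1$ that spans the spokes of this interval. Join it to each non-leaf child along a spoke of that child's interval, and to each leaf child along the spoke of this leaf. This is a model of the plane tree in the hub.
\end{proof}

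The conclusion is preserved when $\cH$ is replaced by its image under a $\bd$-homeomorphism.

\paragraph{Frames.}

Let $S$ have connected boundary. Let $\Gamma$ be a connected graph in $S$ that meets $\bd S$ in exactly $k$ vertices, its \emph{ports}, all of degree one. Suppose that all faces of $\Gamma$ are discs, and that the $k$ intervals of $\bd S$ between ports lie in distinct faces. The \emph{radial graph} $R$ of $\Gamma$ has a node for each vertex and for each face of $\Gamma$, and an edge for each corner. We draw it in $S$ so that $\bd S$ is a cycle of $R$ of length $2k$. Its faces are discs. We call $\Gamma$ a \emph{$k$-frame} if:
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item every closed walk of $R$ of length less than $2k$ is contractible in $S$; and
\item every walk of $R$ of length $d<2k$ with both ends on $\bd S$ is homotopic in $S$, with fixed ends, to a walk of length at most $d$ along $\bd S$.
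\end{enumerate}

\section{Main results}\label{sec:main}

Our technical theorem provides one weighted subdivision of the surface into polygons that suits all arc systems.

\begin{theorem}\label{th:tec}
There is a mild function $\lambda$ with the following property. Let $S$ be a surface of Euler genus $g\ge1$ with connected boundary, and let $p\in\bd S$. There is a graph $L$ in $S$, containing $\bd S$ as a loop at $p$, whose faces $P$ are discs with at most $\lambda(g)$ sides and have weights $\omega(P)>0$ with
\[
  \sum_P\omega(P)^2 ~\le~ \lambda(g).
\]
Moreover, for every $m\ge g$, every system of at most $m$ arcs avoiding $p$ has an image under a $\bd$-homeomorphism such that, after cutting along $L$:
\begin{enumerate}[label=(\roman*),noitemsep]
\item each face $P$ contains at most $m\cdot\omega(P)$ strands; and
\item the strands of each arc have total weight at most $\lambda(g)$, where a strand has the weight of its face.
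\end{enumerate}
\end{theorem}

We first draw its consequences. For the next statement, the bounds of~\cite{Neg01,FHdM24} correspond to a factor $O(g)$ in place of $\lambda(g)$.

\begin{corollary}\label{cor:cross}
Let $S$ be as in Theorem~\ref{th:tec}. Let $\cH$ and $\cT$ be arc systems with no common end, and let $m\ge\max\{g,|\cH|\}$. Then there is a $\bd$-homeomorphism $\varphi$ such that each arc of $\cT$ crosses $\varphi(\cH)$ at most $m\lambda(g)$ times.
\end{corollary}

\begin{proof}
Choose $p$ outside both systems. Take $\bd$-homeomorphisms $\varphi_1,\varphi_2$ such that $\varphi_1(\cH)$ satisfies~(i) and $\varphi_2(\cT)$ satisfies~(ii). By~(F4), we may assume that two strands in the same face cross at most once. A strand of $\varphi_2(\cT)$ in a face $P$ then has at most $m\cdot\omega(P)$ crossings. So $\varphi=\varphi_2^{-1}\circ\varphi_1$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
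Let $m=4(n+g)$. Place a $2m$-hub in a disc $\Delta\subset\Sigma$, and let $S$ be the closure of $\Sigma\setminus\Delta$. Take $L$ from Theorem~\ref{th:tec}, where $p$ is not a port. On each edge $e\ne\bd S$ of $L$, place $\lfloor 2m\cdot\omega(e)\rfloor$ new ports, where $\omega(e)$ is the least weight of a face incident with $e$. In each face of $L$, place a hub whose ports are those lying on its sides. Let $U$ be the union of all the hubs.

The hub in a face $P$ has at most $2m\lambda(g)\omega(P)$ ports, plus $2m$ for the face along $\bd S$. Hence $U$ has $O(m^2\lambda(g)^3)$ vertices. Its maximum degree is at most four, so it can be made simple by subdivisions within the same bound.

Given an embedded $n$-vertex graph $H$, take $\cH$ from Proposition~\ref{prop:hub}, and move it so that~(i) holds. Each edge $e$ is crossed at most $2m\cdot\omega(e)$ times, so we can slide its crossings to distinct ports, keeping their order. In each face, the strands now form a non-crossing matching of ports, and can be moved onto disjoint paths of the hub. Thus $U$ contains the image of $\cH$ under a $\bd$-homeomorphism, and $H$ is a surface minor of $U$.
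\end{proof}

To find $H$ in an arbitrary graph of large face-width, we need three lemmas. The first one finds the hub.

\begin{lemma}\label{lem:frame}
Let $k\ge3$. Every graph embedded with face-width at least $10k$ on a surface $\Sigma$ other than the sphere has a surface minor that is the union of a $k$-hub in a disc $\Delta$ and a $k$-frame in the closure of $\Sigma\setminus\Delta$, with the same ports.
\end{lemma}

The second one selects a part of the frame with roughly a prescribed genus, and gives a coarse description of its metric.

\begin{lemma}\label{lem:cluster}
There is a mild function $\mu$ with the following property. Let $R$ be the radial graph of a $k$-frame in a surface $S$ of Euler genus $g$. Let $1\le\gamma\le g$ and assume $k\ge\mu(\gamma)$. Then $R$ contains disjoint trees of radius at most $k/8$, called \emph{clusters}, with total node set $W$, such that:
\begin{enumerate}[label=(\alph*),noitemsep]
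\item the induced subgraph $R[W]$ is connected and contains $\bd S$;
\item every walk of $R$ of length at most $k$ meets at most $\mu(\gamma)$ clusters; and
\item a regular neighborhood of $R[W]$ has Euler genus between $\gamma$ and $\gamma\mu(\gamma)$.
\end{enumerate}
\end{lemma}

The third one routes arcs in a frame.

\begin{lemma}\label{lem:route}
Let $\Gamma$ be a $k$-frame in $S$ with radial graph $R$, where $k=2ms$ and $s\ge9$ is odd. Let $\cH$ be a system of $m$ arcs ending at every $s$th port, and let $o$ be a node of $\bd S$ midway between two consecutive ends. Suppose that every closed walk of $R$ based at $o$, of length $d\ge k$, is homotopic with fixed base point to a loop that crosses $\cH$ at most $d/32$ times. Then $\Gamma$ contains the image of $\cH$ under a $\bd$-homeomorphism.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:emb}]
Let $H$ have $n$ vertices and let $\Sigma$ have Euler genus $g$. For Theorem~\ref{th:emb}, set $\gamma=g$. Theorem~\ref{th:main} follows from Theorem~\ref{th:emb} when $g\le2\|H\|$. In its remaining case, set $\gamma=2\|H\|+1\le g$. In both cases, let
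\[
 \mu=\mu(\gamma),\quad g^*=\min\{g,\gamma\mu\},\quad \lambda=\lambda(g^*),\quad
 m=4(n+g^*),\quad s=64\lambda\mu+1,\quad k=2ms .
\]
We show that face-width $10k$ suffices. For a suitable mild function $f$, this is at most $(n+g)f(g)$ in the first case, and at most $\|H\|f(\|H\|)$ in the second.

Apply Lemma~\ref{lem:frame} to obtain a hub in a disc $\Delta$, and a frame $\Gamma$ in the complementary surface $S$. Mark every $s$th port, and choose $o$ as in Lemma~\ref{lem:route}. Apply Lemma~\ref{lem:cluster} to the radial graph $R$, and let $N$ be a regular neighborhood of $R[W]$ in $S$.

Let $\hat S$ be obtained from $N$ by capping with a disc each boundary component other than $\bd S$. Its Euler genus lies between $\gamma$ and $g^*$. If $\gamma=g$, then $\hat S$ and $S$ have the same Euler characteristic. So all components of $S\setminus N$ are discs, and we take $\hat S=S$. If $\gamma=2\|H\|+1$, then $H$ embeds on $\hat S\cup\Delta$, since this surface has a handle for each edge of $H$. In both cases, Proposition~\ref{prop:hub} gives a system $\cH$ of $m$ arcs of $\hat S$ such that $H$ is a surface minor, on $\hat S\cup\Delta$, of the union of the hub and $\cH$.

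Next we move $\cH$ into a good position. Join each corner of $R[W]$ to the cap facing it by an edge, called a \emph{leg}. Viewing the caps as vertices, we obtain a connected graph $K\supseteq R[W]$ in $\hat S$. Push $K$ slightly off the boundary, except at $o$, and choose a spanning tree of $K$ that contains all clusters. A thin neighborhood $\Omega$ of this tree, including the caps, is a disc that meets $\bd S$ in a short interval around $o$. The closure $S'$ of $\hat S\setminus\Omega$ is homeomorphic to $\hat S$, and the edges of $K$ outside the tree form an arc system $\cT$ of $S'$.

Push $\cH$ into $S'$, keeping its ends fixed, and apply Corollary~\ref{cor:cross} in $S'$. Now $\cH$ avoids the clusters and the caps, and crosses each edge of $K$ at most $m\lambda$ times. In particular it lies in $N$, so it is also an arc system of $S$.

We check the hypothesis of Lemma~\ref{lem:route}. Let $Z$ be a closed walk of $R$ based at $o$, of length $d\ge k$. Divide the times $0,\dots,d-1$ into at most $2d/k$ periods of at most $k$ consecutive times. Starting at time $0$, repeat the following two operations until time $d$ is reached.
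\begin{itemize}[noitemsep]
\item Go to the last time of the current period at which $Z$ is in the current cluster, and replace the skipped part of $Z$ by a path in this cluster.
\item Follow $Z$ until its next visit to $W$. We call this a \emph{move}.
\end{itemize}
The skipped part and its replacement have total length less than $k+k/4$. So, by~(R1), the homotopy class of $Z$ is unchanged. The moves starting in one period start in distinct clusters, so there are at most $\mu$ of them.

A move is either an edge of $R[W]$, or an excursion through a face of $R[W]$ from one corner to another. Such an excursion is homotopic to a leg, followed by a path in the closure of $S\setminus N$, followed by a leg. Hence, after a homotopy, each move crosses $\cH$ at most $2m\lambda$ times. The total number of crossings is at most
\[
  \frac{2d}{k}\cdot\mu\cdot 2m\lambda ~=~ \frac{2\lambda\mu}{s}\,d ~\le~ \frac{d}{32}.
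\]
By Lemma~\ref{lem:route}, $\Gamma$ contains the image of $\cH$ under a $\bd$-homeomorphism of $S$. Therefore $H$ is a minor of the host graph, and a surface minor when $\hat S=S$.
\end{proof}

The proof of Theorem~\ref{th:tec} relies on two further lemmas. The first one collects elementary cuts, in the spirit of~\cite{LPVV01,MSTW16}. Consider a one-holed torus, a M\"obius band, or an oriented sphere with $b+1\ge2$ holes. Fix base points $p_0,\dots,p_b$, one on each boundary component, where $b=0$ in the first two cases. A \emph{standard graph} is, respectively:
\begin{itemize}[noitemsep]
\item two loops at $p_0$ that cut the surface into a disc;
\item one loop at $p_0$ that cuts the surface into a disc; or
\item a star joining $p_0$ to $p_1,\dots,p_b$, whose edges leave $p_0$ in this order.
\end{itemize}
In each case there is a single face, and the gluing pattern of its sides is determined.

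\begin{lemma}\label{lem:cut}
Let $\cA$ be an arc system of a surface $F$ with non-empty boundary.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $F$ is orientable of genus at least $h_1+\dots+h_r$, where all $h_i\ge1$, then it has disjoint pieces of genera $h_1,\dots,h_r$, each containing at most $8$ strands of each arc.
\item If $F$ is one of the three surfaces above and $\cA$ avoids the base points, then some standard graph crosses each arc $O((b+1)^3)$ times.
\end{enumerate}
\end{lemma}

The second lemma is the main step. Compared with Lemma~\ref{lem:cut}(a), it saves a factor of about $q$, both in the load of each piece and in the number of strands of each arc.

\begin{lemma}\label{lem:split}
Let $q\ge2$, $\ell$ and $h$ be positive integers with $10q^2\ell\le h\le2^{\ell-5}$. There is a list $h_1,\dots,h_r$ of positive integers, depending only on $q,\ell,h$, with
\[
 r\le 8q^2\ell^2,\qquad h_i\le h/q^2,\qquad h-6q^2\ell\le h_1+\dots+h_r\le h,
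\]
that has the following property. Let $S$ be an orientable surface of genus $h$ with connected boundary, and let $\cA$ be a system of at most $m$ arcs, where $m\ge h$. Then $S$ has disjoint pieces of genera $h_1,\dots,h_r$ such that each piece contains $O(m/q)$ strands, and each arc has $O(q\ell^3)$ strands in all the pieces together.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:tec}]
Let $\ell=\lceil\log g\rceil+5$ and $q=2^{\lceil\sqrt{\ell\log\ell}\,\rceil}$, and let $c$ be a large absolute constant. Given a system $\cA$ of at most $m$ arcs, we construct a weighted graph $L_\cA$ for which $\cA$ itself satisfies~(i) and~(ii). We then observe that its type does not depend on $\cA$.

\emph{Removing cross-caps.} Suppose that $S$ is non-orientable. We can apply Lemma~\ref{lem:orient} to an arc system by shrinking each boundary component to a vertex. If $g$ is odd, a neighborhood of the resulting curve is a M\"obius band with orientable complement. If $g$ is even, cut along the curve, and join the two copies of one of its points by a path crossing each strand at most once. In $S$ this path closes up into a curve, which is one-sided because $S$ is non-orientable. Remove a M\"obius band around it, and apply the odd case to what remains.

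Thus, for any $S$, the removal of zero, one or two M\"obius bands leaves an orientable surface. If the latter has positive genus, Lemma~\ref{lem:cut}(a) gives a piece of the same genus in it, the \emph{root piece}. The part of $S$ outside the root piece, or all of $S$ if there is none, is the \emph{top core}. It consists of the M\"obius bands and a sphere with at most four holes. So far each arc has been cut into $O(1)$ strands.

\emph{Recursive splitting.} The root piece has depth $0$. To each piece of genus at least $10q^2\ell$, with its system of strands, apply Lemma~\ref{lem:split} to obtain its children. The other pieces have no children. By induction on $j$:
\begin{itemize}[noitemsep]
\item there are at most $(8q^2\ell^2)^j$ pieces of depth $j$, each of genus at most $g/q^{2j}$;
\item each of them contains at most $m_j=cm(c/q)^j$ strands; and
\item each arc has at most $c(cq\ell^3)^j$ strands in all of them together.
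\end{itemize}
The lemma applies at each step because $m_j\ge g/q^{2j}$. The depth is at most $\delta=\sqrt{\ell/\log\ell}$.

\emph{Cutting the cores.} The \emph{core} of a piece is its part outside its children. It is connected and has genus less than $10q^2\ell$. By Lemma~\ref{lem:cut}(a), with all $h_i=1$, cut it into one-holed tori and a sphere with $O(q^2\ell^2)$ holes.

Now $S$ is divided by disjoint closed curves into one-holed tori, M\"obius bands and spheres with holes. Put one vertex on each curve, away from $\cA$, and use $p$ as the vertex of $\bd S$. A fixed orientation of $\bd S$ orients the complement of the M\"obius bands. In each region, draw a standard graph given by Lemma~\ref{lem:cut}(b), with $p_0$ on the boundary component that faces $\bd S$. In a sphere with holes, list the pieces first, in the order of Lemma~\ref{lem:split}, and then the tori or M\"obius bands. Let $L_\cA$ be the union of $\bd S$, the curves and the standard graphs.

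There is a number $M=(q\ell)^{O(1)}$ such that each core has at most $M$ faces, each face has at most $M$ sides, and each strand of a piece yields at most $M$ strands in the faces of its core. Likewise, each arc has at most $M$ strands in the faces of the top core. Give weight $M$ to the faces of the top core, and weight $Mc(c/q)^j$ to those in the core of a piece of depth $j$. Then~(i) holds. Moreover,
\[
 \sum_P\omega(P)^2 ~\le~ M^3+\sum_{0\le j\le\delta}(8q^2\ell^2)^j\cdot M\cdot M^2c^2(c/q)^{2j} ~=~ M^3\,\ell^{O(\delta)},
\]
and the strands of each arc have total weight at most
\[
 M^2+\sum_{0\le j\le\delta}c(cq\ell^3)^j\cdot M\cdot Mc(c/q)^j ~=~ M^2\,\ell^{O(\delta)} .
\]
In both sums the powers of $q$ cancel. Both bounds are $2^{O(\sqrt{\ell\log\ell})}$, and hence at most a mild function of $g$.

Finally, the polygons of $L_\cA$, their weights and their gluing pattern depend only on $g$ and on the orientability of $S$. Let $L$ be the graph obtained for the empty system. Identifying corresponding polygons gives a homeomorphism of $S$ that maps $L_\cA$ to $L$. It preserves $p$ and the orientation of $\bd S$, so it can be chosen to be the identity on $\bd S$.
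\end{proof}

\paragraph{Optimality of the exponent.}

We end this section with the lower bound.

\begin{proposition}\label{prop:lower}
There is $\varepsilon>0$ such that, for every surface $\Sigma$ of Euler genus $g\ge1$ and every $n\ge10g$, some graph $H$ embeddable on $\Sigma$, with at most $n$ vertices and $O(n)$ edges, is not a minor of some graph embedded on $\Sigma$ with face-width at least $\lfloor\varepsilon n\rfloor$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Take the second barycentric subdivision of a map on $\Sigma$ with one vertex and one face. This is a triangulation whose diameter is bounded by an absolute constant. Divide each triangle regularly into $w^2$ triangles, to obtain a graph $G$ of diameter $O(w)$. At any point of $\Sigma$, some barycentric coordinate of the coarse triangulation is at least $1/3$, and it varies by at most $1/w$ on each face of $G$. So a closed curve through fewer than $w/3$ faces stays in the open star of a vertex, and is contractible. Hence $G$ has face-width $\Omega(w)$.

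Let $H_0$ consist of copies of $K_5$ sharing one vertex: $g/2$ copies if $\Sigma$ is orientable, and $g$ copies otherwise. It embeds on $\Sigma$. Genus and Euler genus are additive over blocks, and embeddings of a connected graph that minimize either parameter are cellular~\cite{MT01}. So every embedding of $H_0$ on $\Sigma$ is cellular. Let $H_1$ be the Cartesian product of a triangle and a path on $t=\lfloor n/6\rfloor$ vertices, and let $H$ be the disjoint union of $H_0$ and $H_1$.

If $H$ is a minor of $G$, then the model of $H_1$ lies in a face of the model of $H_0$, which is a disc. As $H_1$ is $3$-connected, its embedding on the sphere is unique, so at least $t/2$ of its triangles give disjoint nested cycles in this disc. Then $G$ has diameter at least $t/2-1$. This fails when $w$ is a small enough constant times $n$.
\end{proof}

\section{Proofs of the lemmas}\label{sec:proofs}

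We begin with the two lemmas on arc systems, and then turn to the three lemmas on frames.

\subsection{Proof of Lemma~\ref{lem:cut}}

Choose a point outside $\cA$ on each boundary component of $F$. There is a tree $\tau$ in $F$ that meets $\bd F$ exactly in these points, has them as leaves, and crosses each arc at most once. To see this, draw a spanning tree of the adjacency graph of the components of $F\setminus\cA$, and attach each chosen point to the vertex drawn in its component.

A thin neighborhood of $\tau\cup\bd F$ is planar and has exactly one boundary component in the interior of $F$. Taking its complement gives the following.

\begin{claim}\label{claim:piece}
$F$ has a piece of the same Euler genus containing at most two strands of each arc.
\end{claim}

\paragraph{Part (a).}
Let $F_0$ be the piece given by Claim~\ref{claim:piece}, and extend its system of strands to a filling system. For $i=1,\dots,r$, use~(F1) to cut $F_{i-1}$ along $h_i$ successive alternating pairs. Let $N_i$ be a thin neighborhood in $F_{i-1}$ of $\bd F_{i-1}$ and these $2h_i$ arcs, and let $F_i$ be the closure of $F_{i-1}\setminus N_i$. The remaining arcs fill $F_i$. The surface $N_i$ has genus $h_i$, and contains at most two strands of each arc of $F_0$. Claim~\ref{claim:piece} applied to $N_i$ gives a piece of genus $h_i$ with at most $2\cdot2\cdot2$ strands of each arc of $\cA$.

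\paragraph{Part (b).}
For a one-holed torus or a M\"obius band, extend $\cA$ to a filling system. Choose two of its arcs, or one, that cut $F$ into a disc. Take parallel copies of them, and extend their ends along the boundary to $p_0$, all in the same direction. Each arc of $\cA$ is crossed at most $8$ times.

For a sphere with holes, take $\tau$ with leaves $p_0,\dots,p_b$. By following the paths of $\tau$, we obtain a star $\tau_1$ from $p_0$ to $p_1,\dots,p_b$ that crosses each arc at most $b$ times. Its edges may leave $p_0$ in the wrong order. We correct this with a device from simultaneous graph drawing~\cite{EK05}.

Consider a square with $p_0$ at its lower left corner, and $b$ tiny holes with distinct abscissas and distinct ordinates. One star runs along the bottom side and then vertically to each hole. Another runs along the left side and then horizontally to each hole. They have at most $b^2$ crossings. Their orders at $p_0$ are given by the abscissas and by the ordinates, so they can be prescribed independently. We can therefore identify this model with $F$ so that the first star is $\tau_1$ and the second star $\tau_2$ is standard.

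Cutting along $\tau_1$ gives a disc. In it, $\tau_2$ has at most $b(b+1)$ segments, and each arc has at most $b+1$ strands. By~(F4), an isotopy of these segments makes $\tau_2$ cross each arc at most $b(b+1)^2$ times. \qed

\subsection{Proof of Lemma~\ref{lem:split}}

We peel the surface from its boundary in $q\ell$ random rounds. Each peeled layer breaks into $O(q)$ lightly loaded blocks, which keep almost all of its genus. The required pieces are then cut out of the blocks.

\paragraph{The list of genera.}
Let $Q=2q^2\ell$ and $t=\lfloor(h-Q)/(2Q)\rfloor$. Since $h\ge5Q$, we have
\[
  1\le\frac{h}{5Q}\le t\le\frac{h}{q^2} \qquad\text{and}\qquad h-3Q\le 2Qt\le h-Q .
\]
Let $\sigma(0)$ be the empty list. For $x\ge1$, let $\sigma(x)$ consist of $\lceil x/3\rceil$ followed by $\sigma(x-\lceil x/3\rceil)$. The list $\sigma(t)$ has sum $t$ and at most $1+\log_{3/2}t\le2\ell$ terms. Whenever $t=t_1+t_2+t_3$ with integers $t_i\ge0$, its terms can be divided into three groups with sums $t_1,t_2,t_3$: assign the first term to the largest $t_i$, and use induction.

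The list $h_1,\dots,h_r$ consists of $2Q$ copies of $\sigma(t)$. It satisfies the stated inequalities.

\paragraph{Reducing the number of arcs.}
Remove from $S$ the discs cut off by arcs of $\cA$, slightly enlarged so that they contain these arcs. By~(F2), the other arcs form fewer than $6h$ parallel classes, and this remains true after adding arcs in new classes to obtain a filling system. Divide each class into as few bundles as possible of at most $\lceil m/h\rceil\le2m/h$ consecutive arcs. Keeping one arc per bundle gives a filling system $\cB$ of at most $7h$ arcs.

Up to isotopy, each bundle lies in an arbitrarily thin band around its representative. So it suffices to find pieces that contain $O(h/q)$ strands of $\cB$ each, and $O(q\ell^3)$ strands of each arc of $\cB$ in total. Let $a=\lceil14h/q\rceil\le15h/q$.

\paragraph{One round.}
We maintain a subsurface $S'$ with connected boundary, initially $S$. Each arc of $\cB$ either has been \emph{cut} and avoids $S'$, or meets $S'$ in a single strand, which we identify with the arc. These strands fill $S'$. Some of them are \emph{settled}, and no two settled arcs alternate on $\bd S'$. Initially no arc is cut or settled.

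\begin{claim}\label{claim:parts}
The ends of the arcs of $S'$ can be partitioned into possibly empty sets $X_i$, $i\in\ZZ_q$, of size at most $2a$, such that the two ends of each settled arc lie in the same set. Moreover, $\bd S'$ can be divided into at most $2q$ intervals, each meeting at most one of the sets.
\end{claim}

\begin{proof}
Read the ends along $\bd S'$ as a word, where the settled arcs are matching brackets and the other ends are neutral letters. While at least $a$ letters remain, extract a shortest well-bracketed factor of length at least $a$. This factor is a neutral letter, a concatenation of two shorter well-bracketed factors, or a shorter well-bracketed factor within a pair of brackets. So its length is at most $2a$. The letters left at the end, if any, form one more set. There are at most $14h\le qa$ letters, and hence at most $q$ sets. One dividing point is needed to start the word, and each set but the last needs at most two more.
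\end{proof}

Choose $z\in\ZZ_q$ uniformly at random. \emph{Select} each unsettled arc of $S'$ whose ends lie in sets $X_i$ and $X_{i'}$ with $i+i'=z$, where $i=i'$ is allowed. Each unsettled arc is selected with probability exactly $1/q$.

As long as two of the settled or selected arcs alternate on the current boundary, cut along both. Then declare the remaining selected arcs settled. Let the \emph{layer} be a thin neighborhood in $S'$ of $\bd S'$ and of the arcs just cut. The closure of its complement is the surface $S'$ of the next round. By~(F1) the invariants are maintained, and the genus of the layer is the genus lost by $S'$.

The layer is a collar with one band for each arc just cut. Slit the collar at the dividing points of Claim~\ref{claim:parts}, and call the resulting components the \emph{blocks} of the round. They have the following properties.
\begin{enumerate}[label=(B\arabic*)]
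\item There are at most $2q$ blocks. Their total genus is at least that of the layer minus $2q$, since a slit lowers the total genus by at most one.
\item If a block contains an end in $X_i$, then all the ends it contains lie in $X_i\cup X_{z-i}$. Each of its strands contains such an end, so it has at most $4a$ strands.
\item The genus of such a block is at most the number of selected arcs with an end in $X_i$. Indeed, the collar with the bands of the previously settled arcs is planar, and adding a band raises the genus by at most one.
\end{enumerate}

\paragraph{All the rounds.}
We perform $q\ell$ rounds. For an end $x$ of an arc of $\cB$, let $y_j(x)$ be the genus of the block that contains $x$ in round $j$. Set $y_j(x)=0$ if the arc was cut in an earlier round.

\begin{claim}\label{claim:random}
With positive probability, every arc is selected in some round, and every end $x$ satisfies $\sum_j y_j(x)\le6a\ell$.
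\end{claim}

\begin{proof}
A given arc is never selected with probability at most $(1-1/q)^{q\ell}\le2^{-\ell}$. By~(B3), we have $y_j(x)\le2a$, and the expectation of $y_j(x)$ given the earlier rounds is at most $2a/q$. As $2^u\le1+u$ for $u\in[0,1]$, it follows that
\[
  \mathbb{E}\Big[2^{\sum_j y_j(x)/(2a)}\Big] ~\le~ (1+1/q)^{q\ell} ~\le~ e^{\ell}.
\]
By Markov's inequality, the sum exceeds $6a\ell$ with probability at most $(e/8)^\ell\le2^{-\ell}$. There are at most $21h<2^\ell$ bad events in all.
\end{proof}

Fix such an outcome. The final surface $S'$ is filled by settled arcs, so it has genus $0$ by~(F1). Hence the layers have total genus $h$. By~(B1), there are at most $Q$ blocks altogether, and their total genus is at least $h-Q\ge2Qt$.

\paragraph{From blocks to pieces.}
Give each block a non-negative integer quota, at most its genus, so that the quotas sum to $2Qt$. Divide each quota into \emph{full} chunks of size $t$, and at most one \emph{short} chunk of smaller positive size. There are at most $Q$ short chunks, and therefore at least $Q$ full ones. So we can lay the chunks along $[0,2Qt]$ with no two short chunks adjacent.

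Divide this interval into $2Q$ windows of length $t$. Each chunk overlaps at most two windows. Each window overlaps at most three chunks, since it cannot contain two consecutive ones. For each window, distribute one copy of $\sigma(t)$ among these chunks according to the lengths of the overlaps. A block of genus $y$ receives at most $4\ell(1+y/t)$ terms, and their sum is its quota. By Lemma~\ref{lem:cut}(a), cut pieces with these genera out of the block.

The resulting pieces are disjoint and have genera $h_1,\dots,h_r$. By~(B2), each contains at most $8\cdot4a=O(h/q)$ strands of $\cB$. Finally, consider an arc of $\cB$. Its strands in the blocks of a round correspond to its two ends. By Claim~\ref{claim:random}, the number of its strands in all the pieces is at most
\[
  2\cdot8\cdot4\ell\cdot\Big(q\ell+\frac{6a\ell}{t}\Big) ~=~ O(q\ell^3),
\]
because $a/t\le(15h/q)(5Q/h)=150q\ell$. \qed

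\subsection{Proof of Lemma~\ref{lem:frame}}

Let $G$ have face-width $w\ge10k$. After discarding the components that lie in discs, $G$ is connected and cellularly embedded. Let $\zeta$ be a non-contractible closed curve that meets $G$ exactly $w$ times, and consider a face visited by $\zeta$. Every face is surrounded by $\lfloor(w-1)/2\rfloor$ disjoint cycles that bound nested discs~\cite[Section~5.5]{MT01}. Take such cycles $C_1,\dots,C_{4k}$ around this face, bounding discs $D_1\subset\dots\subset D_{4k}$.

\begin{claim}\label{claim:around}
No simple closed curve with fewer than $k$ points in $G$ bounds a disc containing $D_k$.
\end{claim}

\begin{proof}
The curve $\zeta$ is not contained in such a disc. So some subpath of $\zeta$ traverses the disc and meets each of $C_1,\dots,C_{k-1}$ at least twice. Replace it by a path along the boundary of the disc. This gives a curve homotopic to $\zeta$ that meets $G$ fewer than $w$ times, a contradiction.
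\end{proof}

A set of vertices that separates $C_k$ from $C_{4k}$, in the annulus between them, yields a simple closed curve around this annulus that meets $G$ only in that set. So, by Claim~\ref{claim:around} and Menger's theorem, the annulus contains $k$ disjoint paths from $C_k$ to $C_{4k}$, each meeting these two cycles only in its ends. Keeping $C_k$ and $C_{4k}$ fixed, choose such paths, together with disjoint nested cycles $C_{k+1},\dots,C_{4k-1}$ in the annulus, so that their union has as few edges as possible. The next claim is a standard rerouting argument (compare~\cite{RST94,KTW21}).

\begin{claim}\label{claim:ortho}
Each of the paths meets each of $C_k,\dots,C_{4k}$ in a single subpath.
\end{claim}

\begin{proof}
Consider a subpath of one of the paths, with at least one edge, that meets $C_i$ exactly in its two ends. Then $k<i<4k$. Call it a \emph{valley} at level $i$ if it lies in $D_i$, and a \emph{peak} at level $i$ otherwise. We show that neither exists.

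Suppose that a valley at level $i$ avoids $C_{i-1}$. Then $C_i$ can be rerouted along it. The abandoned part of $C_i$ has an edge on none of the paths, as otherwise one path would contain a cycle. This contradicts minimality. So every valley at level $i$ meets $C_{i-1}$, and its path has a peak at level $i-1$.

Now take a peak at the lowest possible level $i$. There is then no valley at level $i$. The peak and a subpath $I$ of $C_i$ bound a disc between $C_i$ and $C_{4k}$. Another path that met $I$ could afterwards neither enter the interior of $D_i$ nor cross the peak, so it could not reach $C_{4k}$. Hence no other path meets $I$. We can therefore replace the peak by $I$ and extract a path from the resulting walk. The first edge of the peak disappears from the union, a contradiction.
\end{proof}

In the open annulus between $C_{2k}$ and $C_{2k+2}$, delete everything except the $k$ paths. On each path, choose a vertex of $C_{2k+1}$ as a port. Let $\Delta\supset D_{2k}$ be a disc whose boundary lies in this annulus and crosses the paths exactly at the ports. By Claim~\ref{claim:ortho}, the graph in $\Delta$ can be reduced to a $k$-hub with rings $C_{k+1},\dots,C_{2k}$.

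Let $\Gamma$ be the graph remaining in the closure $S$ of $\Sigma\setminus\Delta$, and let $R$ be its radial graph. The faces of $\Gamma$ are $k$ discs along $\bd S$, and the faces of $G$ outside $D_{2k+2}$. It remains to check~(R1) and~(R2).

A walk of $R$ of length less than $2k$ visits at most $k$ vertices of $\Gamma$. So it misses one of the $2k-1$ cycles $C_{2k+2},\dots,C_{4k}$. If it meets $\bd S$, it therefore stays in the annulus between $\bd S$ and $C_{4k}$. The $k$ paths cut this annulus into sectors. Map each node on a path to the port of that path, and each other node to the face node on $\bd S$ of its sector. This map sends each edge of the walk to an edge or a node of $\bd S$. As the sectors are discs, it is induced by a deformation retraction of the annulus onto $\bd S$. This proves~(R2). Since $\bd S$ has length $2k$, it also proves~(R1) for walks that meet $\bd S$.

For~(R1), it now suffices to consider a cycle of $R$ of length less than $2k$ that avoids $\bd S$. It meets $G$ in fewer than $k$ points, so it bounds a disc of $\Sigma$. By Claim~\ref{claim:around}, this disc does not contain $\Delta$. Hence it lies in $S$. \qed

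\subsection{Proof of Lemma~\ref{lem:cluster}}

Distances and balls refer to $R$. Let
\[
 \beta=\big\lceil\sqrt{\log\gamma}\,\big\rceil+1,\qquad \theta=2^{\beta+9},\qquad
 \rho=\lfloor k/8^{\beta+1}\rfloor,\qquad r_i=8^i\rho .
\]
We take $\mu(\gamma)=2^{c\beta}$ for a large integer constant $c$. As $k\ge\mu(\gamma)$, we have $\rho\ge1$ and $k/\rho\le16\cdot8^\beta$.

\paragraph{The centers.}
Take a breadth-first search tree of $R$ rooted on $\bd S$. Its fundamental loops generate the homology of $S$, so their intersection matrix over $\ZZ_2$ has rank $g$. Choose a non-singular $\gamma\times\gamma$ submatrix. Its rows and columns give at most $2\gamma$ loops whose intersection matrix has rank at least $\gamma$. Let $R_0$ be the union of these loops and $\bd S$. It is connected, and its nodes are covered by $\bd S$ and at most $4\gamma$ shortest paths.

Let $X_0$ consist of every $\rho$th node of each of these paths and of $\bd S$. Every node of $R_0$ is within distance $\rho$ of $X_0$. The number of nodes of $X_0$ in any ball of radius $r_\beta$ is at most
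\[
  4\gamma\,(2\cdot8^\beta+1)+32\cdot8^\beta ~\le~ \nu, \qquad\text{where } \nu=44\,\gamma\,8^\beta .
\]
Given $X_i$, call a node \emph{$i$-heavy} if at least $\theta$ nodes of $X_i$ are within distance $2r_i$ of it. Let $X_{i+1}$ be a maximal set of $i$-heavy nodes at pairwise distance more than $4r_i$.

The balls of radius $2r_i$ around the nodes of $X_{i+1}$ are disjoint. So, by induction, we can assign to the nodes $u\in X_i$ pairwise disjoint sets of $\theta^i$ nodes of $X_0$, each within distance $r_i$ of its node $u$. Since $\theta^\beta\ge\gamma\,2^{9\beta}>\nu$, the set $X_\beta$ is empty.

\paragraph{The clusters.}
A \emph{center} is a pair $(u,i)$ with $u\in X_i$ and $i<\beta$. Its \emph{score} at a node $x$ is $r_i-\mathrm{dist}(x,u)$. If some center has non-negative score at $x$, assign $x$ to a center of highest score, breaking ties by a fixed order of the centers.

If $x$ is assigned to $(u,i)$, then so is the next node on a shortest path from $x$ to $u$. Indeed, this step raises the score of $(u,i)$ by one, and raises no score by more. Hence the nodes assigned to $(u,i)$, if any, are spanned by a tree rooted at $u$ of depth at most $r_{\beta-1}\le k/8$. These trees are our candidate clusters.

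Together they cover exactly the union of the balls of radius $r_i$ around the centers $(u,i)$. This union contains $R_0$. It induces a connected graph, because the ball of a node of $X_{i+1}$ contains a node of $X_i$.

\begin{claim}\label{claim:few}
A walk of length at most $\rho$ meets at most $\theta\beta$ clusters.
\end{claim}

\begin{proof}
Let the walk start at $x$. If it meets the cluster of $(u,i)$, then $u$ is within distance $r_i+\rho\le2r_i$ of $x$. Suppose that this happens for $\theta$ centers of the same level $i$. Then $x$ is $i$-heavy, so it is within distance $4r_i$ of some $v\in X_{i+1}$. In particular $i+1<\beta$. At every node of the walk, the score of $(v,i+1)$ is at least $8r_i-4r_i-\rho>r_i$. So no node of the walk is assigned to a center of level $i$, a contradiction.
\end{proof}

Thus a walk of length at most $k$ meets at most $\mu_0=16\cdot8^\beta\theta\beta$ clusters. This gives~(b) for any subfamily of the clusters.

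\paragraph{Controlling the genus.}
Let $A$ be the simple graph whose vertices are the clusters, two being adjacent if an edge of $R$ joins them. It is connected. Its maximum degree is at most $\beta\nu$. Indeed, the centers of the neighbors of a cluster are within distance $2r_{\beta-1}+1$ of its own center $u$. Those of one level are assigned disjoint non-empty subsets of $X_0$, all lying within distance $r_\beta$ of $u$.

For a family of clusters, consider the subgraph of $R$ induced by their nodes. Its \emph{rank} is the rank of the intersection form on its cycle space. By~(R1), the cycle formed by an edge and a path in one cluster is contractible. So is the cycle formed by two edges between the same two clusters, and paths in these clusters. Therefore the image of this cycle space in the homology of $S$ is generated by the cycles of the corresponding induced subgraph of $A$. Adding one cluster raises the dimension of this image by at most $\beta\nu$, and so raises the rank by at most $2\beta\nu$.

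Start with the clusters that meet $\bd S$. There are at most $2\mu_0$ of them, so their rank is at most $4\mu_0\beta\nu$. While the rank is less than $\gamma$, add a cluster adjacent to those already chosen. This process stops, since the family of all clusters covers $R_0$. The final family satisfies~(a), and its rank lies between $\gamma$ and
\[
  \max\{4\mu_0\beta\nu,\ \gamma+2\beta\nu\} ~\le~ \gamma\mu(\gamma).
\]
This rank is the Euler genus of a regular neighborhood, which proves~(c). \qed

\subsection{Proof of Lemma~\ref{lem:route}}

We work in the universal cover $\tilde S$ of $S$, with the lifts $\tilde\Gamma$ and $\tilde R$. The lifts of the arcs of $\cH$ are disjoint, and each separates $\tilde S$. Let $Y$ be their dual tree, with a vertex for each complementary region and an edge for each lifted arc. We view $Y$ as a complete metric space with edges of length one and distance $d_Y$. The deck transformations act on $Y$ by isometries, and only the identity maps an edge to itself.

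We construct a map $\psi$ from the nodes of $\tilde R$ to $Y$ that varies slowly and is \emph{equivariant}, meaning that it commutes with the deck transformations. The required paths will be read off its level sets.

\paragraph{The map on the boundary.}
Starting at $o$, divide the cycle $\bd S$ into $2m$ segments of length $2s$. As $s$ is odd, the ends of each segment are face nodes, and its midpoint is a port at which an arc ends. Map each lifted segment linearly onto the edge of $Y$ of the corresponding lifted arc, sending its two ends to the regions that contain them. This defines $\psi$ equivariantly on $\bd\tilde S$, with speed $1/(2s)$.

\begin{claim}\label{claim:lip}
If two nodes $x,x'$ of $\bd\tilde S$ are at distance $d$ in $\tilde R$, then $d_Y(\psi(x),\psi(x'))\le d/8$.
\end{claim}

\begin{proof}
If $d<2k$, then by~(R2) the nodes are at distance at most $d$ along $\bd\tilde S$, and the claim follows. Otherwise, extend a shortest path between them by at most $k$ boundary edges at each end, so that it joins two lifts of $o$. Its projection is a closed walk based at $o$, of length between $d$ and $2d$. By hypothesis, the regions containing these two lifts are at distance at most $d/16$ in $Y$. Each extension moves $\psi$ by at most $k/(2s)$. Hence $d_Y(\psi(x),\psi(x'))\le d/16+d/(2s)\le d/8$.
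\end{proof}

\paragraph{Extending the map.}
We use the usual circumcenter construction in trees. For a node $x$ of $\tilde R$ and a point $y\in Y$, let
\[
  E_x(y) ~=~ \sup_u\big(d_Y(y,\psi(u))-\mathrm{dist}(x,u)/8\big),
\]
where $u$ ranges over the nodes of $\bd\tilde S$. This is finite by Claim~\ref{claim:lip}. As a function of $y$, it is continuous and bounded below. If $y''$ is the midpoint of $y$ and $y'$, then, because $Y$ is a tree,
\begin{equation}\label{eq:mid}
  E_x(y'') ~\le~ \max\{E_x(y),E_x(y')\}-d_Y(y,y')/2 .
\end{equation}
So minimizing sequences are Cauchy, and $E_x$ has a unique minimizer. We define $\psi(x)$ to be this minimizer. The definition is equivariant. It agrees with the previous one at a boundary node $x$, where $E_x(\psi(x))=0$ and $E_x(y)\ge d_Y(y,\psi(x))$.

By~\eqref{eq:mid}, we have $E_x(y)\ge E_x(\psi(x))+d_Y(y,\psi(x))/2$ for all $y$. If $x$ and $x'$ are adjacent, then $E_x$ and $E_{x'}$ differ by at most $1/8$ everywhere. Therefore
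\begin{equation}\label{eq:slow}
  d_Y(\psi(x),\psi(x')) ~\le~ E_x(\psi(x'))-E_x(\psi(x))+E_{x'}(\psi(x))-E_{x'}(\psi(x')) ~\le~ 1/4 .
\end{equation}

\paragraph{Finding the paths.}
For each arc $\alpha\in\cH$, fix a lift $\tilde\alpha$. Let $e_\alpha$ be its edge in $Y$, and let $Y_\alpha$ be one of the two components of $Y$ minus the midpoint of $e_\alpha$. Color a face of $\tilde\Gamma$ black if $\psi$ maps its node into $Y_\alpha$, and white otherwise. Let $J_\alpha$ be the subgraph of $\tilde\Gamma$ formed by the edges between a black face and a white face.

A vertex $v$ of $J_\alpha$ is incident with faces of both colors. By~\eqref{eq:slow}, $\psi(v)$ is within distance $1/4$ of the midpoint of $e_\alpha$, so it lies in the interior of $e_\alpha$. By equivariance, two distinct vertices of $J_\alpha$ never have the same projection to $\Gamma$. Neither do vertices of $J_\alpha$ and $J_{\alpha'}$ when $\alpha\ne\alpha'$. In particular, $J_\alpha$ is finite.

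A vertex in the interior of $\tilde S$ has even degree in $J_\alpha$. A lifted port has odd degree exactly when its two faces have different colors. By the definition of $\psi$ on the boundary, this happens precisely at the two ends of $\tilde\alpha$. Hence $J_\alpha$ contains a path between these two ends.

These paths project to pairwise disjoint paths of $\Gamma$, each homotopic with fixed ends to its arc. As ports have degree one, they form an arc system. By~(F3), this system is the image of $\cH$ under a $\bd$-homeomorphism. \qed

\section{Conclusion}

We have shown that face-width $\|H\|^{1+o(1)}$ forces a graph $H$ as a minor on every surface, other than the sphere, on which it embeds, and that this exponent is best possible. The same decomposition gives minor-universal graphs with $(n+g)^2\cdot g^{o(1)}$ vertices.

The main remaining question is whether the function $f$ can be constant in our three theorems. Our proofs lose a subpolynomial factor in two separate places, the recursion of Theorem~\ref{th:tec} and the clustering of Lemma~\ref{lem:cluster}. We also do not know whether the genus can be removed from Theorem~\ref{th:emb}, that is, whether a bound depending only on $H$ forces every non-cellular embedding of $H$. Finally, it would be useful to have a rooted version of Theorem~\ref{th:emb}, giving almost linear bounds for the disjoint paths theorems of~\cite{RS88}.

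\end{document}
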